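\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\x}{\noindent}
\newcommand{\vs}{\vspace{3mm}}

\begin{document}
\title[Products without a lower curvature bound]{Complex product manifolds\\ without a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polydisc of dimension at least two has no complete
torus-invariant K\"ahler metric with sectional curvature $\le -1$. No lower
curvature bound is assumed. The same holds for products of Reinhardt domains
containing the origin and for bounded symmetric domains of higher rank.
Bisectional curvature behaves in the opposite way, and we find the exact
threshold: some product carries a complete K\"ahler metric with bisectional
curvature $\le -1$ and $\Ric\ge -Ck(r)^2$, where $k$ is nondecreasing, if and
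only if $\int^\infty dr/k(r)<\infty$. For sectional curvature without symmetry,
we rule out every Ricci lower bound of size $o(e^{2r})$.
\end{abstract}

\thanks{Mathematics Subject Classification (2020): Primary 32Q05; Secondary 53C55.}

\maketitle

\x {\bf \S 1. Introduction} \vs

In K\"ahler geometry a holomorphic product structure obstructs negative
curvature, even when the manifold is contractible. Yang \cite{Yang} showed that
the bidisc has no complete K\"ahler metric whose bisectional curvature $B$ is
pinched between negative constants. After work of Zheng \cite{Z} and Seshadri
\cite{S}, this was proved for all products by Seshadri and Zheng \cite{SZ}.

These theorems use a lower curvature bound, and two questions ask whether it is
needed. Mok asked if the bidisc has a complete K\"ahler metric with $B\le -1$
(see \cite{SZ}). Seshadri \cite{S} asked if a product can have one with
\emph{sectional} curvature $K\le -1$. Broder and Gaussier \cite{BG} recently
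answered Mok's question: such metrics exist on every polydisc. The condition
$K\le -1$ is also quite flexible, since it allows complete simply connected
K\"ahler manifolds with no nonconstant bounded holomorphic function \cite{O}.
Nevertheless, our main result is that the two questions have opposite answers
in the presence of torus symmetry.

\vs

\x {\bf Theorem 1.} {\em Let $M$ be either

\x (a) a product of two Reinhardt domains containing the origin, with $T$ the
torus of coordinate rotations, or

\x (b) a bounded symmetric domain of rank at least two, with $T$ a maximal torus
of an isotropy group.

\x Then $M$ has no complete $T$-invariant K\"ahler metric with $K\le -1$.}

\vs

The earlier proofs do not apply here. The maximum principle arguments of
\cite{Yang}, \cite{Z}, \cite{SZ} see only bisectional curvature, and Theorem 3
below gives torus-invariant metrics with $B\le -1$. The argument of \cite{S}
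shows that the metric is bi-Lipschitz to a Riemannian product, and it needs the
lower bound to do so. Our obstruction is a bound for the total curvature of a
real surface. Write $D$ for the unit disc.

\vs

\x {\bf Proposition 2.} {\em Let $g$ be a complete K\"ahler metric on $D^2$,
invariant under rotations of each factor, with $K\le 0$ and holomorphic sectional
curvature $\le -1$. Then the real square $Q=(0,1)^2\subset D^2$ is totally
geodesic, and}
\[ \int_Q |K|\,dA\le 4\pi . \]

\vs

Next we determine how much of the lower bound in \cite{SZ} is needed. Below, $r$
is the distance from a base point and $k:[0,\infty)\to[1,\infty)$ is a
nondecreasing function. All factors of a product have positive dimension.

\vs

\x {\bf Theorem 3.} {\em (i) If $\int_0^\infty dr/k(r)=\infty$, then no product
$X\times Y$ of complex manifolds has a complete K\"ahler metric with
\begin{equation}\label{growth}
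B\le -1,\qquad \Ric\ge -Ck(r)^2\ \ \text{for some constant } C .
\end{equation}

\x (ii) If $\int_0^\infty dr/k(r)<\infty$, then every polydisc $D^n$ has a
complete torus-invariant K\"ahler metric satisfying \eqref{growth}.}

\vs

The case $k(r)=1+r$ of (i) is due to Tam and Yu \cite{TY}. Part (ii) recovers the
theorem of Broder and Gaussier for the polydisc, with the least possible
curvature growth. For example, $\Ric\ge -Cr^2(\log r)^{\gamma}$ for large $r$ is
possible exactly when $\gamma>2$.

For sectional curvature the threshold is much higher, even without symmetry.

\vs

\x {\bf Theorem 4.} {\em If $k(r)=o(e^r)$, then no product $X\times Y$ of complex
manifolds has a complete K\"ahler metric with $K\le -1$ and $\Ric\ge -k(r)^2$.}

\vs

We do not settle Seshadri's question in full. It remains open for metrics that
have neither the symmetry of Theorem 1 nor the growth bound of Theorem 4.

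\vs

\x {\bf \S 2. Proofs} \vs

The idea behind Proposition 2 is that the K\"ahler condition gives a natural
orthonormal frame on $Q$ which is parallel along every curve where the two
rotation fields have a constant ratio of lengths. Nonpositive curvature bounds
the rotation of this frame along any geodesic. Finally, the product structure
keeps any two of these curves a bounded distance apart, so we can join them by a
geodesic far from the origin and apply Stokes' theorem.

For unit vectors $u,v$ our convention is
\[ B(u,v)=R(u,v,v,u)+R(u,Jv,Jv,u). \]
Thus $B(u,u)$ is the holomorphic sectional curvature. Moreover $K\le 0$ implies
$B\le 0$, and $K\le -1$ implies $B\le -1$. Since $\Ric(u,u)=\sum_j B(u,e_j)$ for
a unitary frame, $B\le 0$ implies $B(u,v)\ge \Ric(u,u)$. Bisectional curvature
does not increase on passing to a complex submanifold. If $V$ is a holomorphic
section of $TM$ along a complex submanifold, then $|V|^2$ is plurisubharmonic
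when $B\le0$. If $B\le -1$ and $V$ has no zeros, then
$\ddb\log|V|^2\ge c\,\omega$ on the submanifold, where $\omega$ is the K\"ahler
form. The letters $c,C$ denote positive constants.

We use two forms of the Schwarz lemma.

\vs

\x {\bf Theorem 5 (Ahlfors \cite{A}).} A conformal metric of curvature $\le -1$
on a disc or half-plane is at most the Poincar\'e metric of curvature $-1$. There
is no such metric on $\C$.

\vs

\x {\bf Theorem 6 (local form of Yau's lemma \cite{Y}).} Let $M$ be a complete
K\"ahler manifold with $\Ric\ge-\kappa^2$ on the unit ball about $p$, where
$\kappa\ge1$. Let $\pi$ be a holomorphic map from $M$ to a K\"ahler manifold with
$B\le -1$. Then $|d\pi|(p)\le C\kappa$, where $C$ depends only on $\dim M$.

\vs

Here is how Yau's proof localizes. Put $e=|d\pi|^2$ and $\rho=d(p,\cdot)$. The
Chern--Lu inequality gives $\Delta\log e\ge ce-C\kappa^2$ where $e>0$. At a
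positive maximum of $(1-\rho^2)^2e$ on the unit ball, Laplacian comparison in the
barrier sense gives $\Delta\log e\le C\kappa(1-\rho^2)^{-2}$. So the maximum is
at most $C\kappa^2$.

\vs

\x {\bf Proof of Proposition 2}: \ Let $(z,w)$ be the coordinates on $D^2$.
Averaging a global K\"ahler potential over the torus gives a potential $\varphi$
that depends only on $|z|$ and $|w|$. Hence complex conjugation is an isometry.
Its fixed set $\Sigma=(-1,1)^2$ is a complete, simply connected, totally geodesic
surface with $K\le0$. The two axes of $\Sigma$ are fixed by rotations through
$\pi$. They are therefore geodesics, and they meet orthogonally at the origin
$o$. In particular, the quadrant $Q$ is geodesically convex.

Write $z=e^{x_1+i\theta_1}$ and $w=e^{x_2+i\theta_2}$, so that $x_1,x_2<0$ are
coordinates on $Q$. With $\partial_j=\partial/\partial x_j$, we have
\[ g=\sum_{j,l} g_{jl}(x)\,(dx_j\,dx_l+d\theta_j\,d\theta_l),
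\qquad g_{jl}=\tfrac12\,\partial_j\partial_l\varphi . \]
The first derivatives of $g_{jl}$ are symmetric in all three indices. So, as for
any Hessian metric,
\begin{equation}\label{hess}
\langle\nabla_\xi\partial_j,\partial_l\rangle=\tfrac12\,\xi(g_{jl})
\qquad\text{for } \xi\in TQ .
\end{equation}
Let $f_j$ be the length of the Killing field $\partial/\partial\theta_j$. On $Q$
we also have $f_j=|\partial_j|$. Put
\[ F=(f_1^2+f_2^2)^{1/2},\qquad m=\log (f_1/f_2). \]

\vs

\x {\it Step 1. Properties of $f_1$, $f_2$ and $F$.} A Killing field restricts to
a Jacobi field along every geodesic. Since $K\le0$, the functions $f_1,f_2$, and
hence $F$, are convex along geodesics of $\Sigma$. As $F$ vanishes only at $o$,
convexity shows that $F$ is proper on $\Sigma$.

On a curve $w=\text{const}$, the induced metric lifts to
$f_1^2(dx_1^2+d\theta_1^2)$ on the half-plane $x_1<0$. It has curvature $\le -1$,
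so $\partial_1^2\log f_1\ge f_1^2>0$. Since $f_1\to0$ as $x_1\to-\infty$, it
follows that
\begin{equation}\label{mono}
\partial_1f_1>0\quad\text{on } Q .
\end{equation}
Theorem 5, applied in each variable, gives
\begin{equation}\label{schwarz}
f_1\le 1/|x_1|,\qquad f_2\le 1/|x_2| .
\end{equation}
This is where the product structure enters.

Finally, $F^2$ is a sum of squared norms of holomorphic vector fields, so it is
plurisubharmonic. It depends only on $x=(x_1,x_2)$. Hence it is also a convex
function of $x$ in the Euclidean sense.

\vs

\x {\it Step 2. A frame which is parallel along level curves of $m$.} Put
$u_j=\partial_j/f_j$, and define $\sigma\in(-\pi/2,\pi/2)$ by
$\sin\sigma=\langle u_1,u_2\rangle$. The bisectors
\[ E_1=\frac{u_1+u_2}{|u_1+u_2|},\qquad E_2=\frac{u_2-u_1}{|u_2-u_1|} \]
form an orthonormal frame on $Q$. Let $\eta=\langle\nabla E_1,E_2\rangle$ be its
connection form, so that $d\eta=-K\,dA$. By \eqref{hess},
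\[ \langle\nabla u_1,u_2\rangle=\frac{dg_{12}}{2f_1f_2}-\sin\sigma\,d\log f_1,
\qquad
\langle\nabla u_2,u_1\rangle=\frac{dg_{12}}{2f_1f_2}-\sin\sigma\,d\log f_2 . \]
Since $|u_1+u_2|\,|u_2-u_1|=2\cos\sigma$, we obtain
\begin{equation}\label{eta}
\eta=\frac{\langle\nabla u_1,u_2\rangle-\langle\nabla u_2,u_1\rangle}{2\cos\sigma}
=-\tfrac12\tan\sigma\;dm .
\end{equation}
In particular, $\eta$ vanishes along the level curves of $m$.

\vs

\x {\it Step 3. Every geodesic segment $\ell\subset Q$ satisfies}
\begin{equation}\label{wind}
\Big|\int_\ell\eta\,\Big|\le4\pi .
\end{equation}
The tangent $\ell'$ is parallel. So, up to sign, the integral is the net change
of a continuous choice of the angle from $E_1$ to $\ell'$.

The angle between $E_1$ and $u_1$ is less than $\pi/2$. By \eqref{mono},
$\nabla f_1$ never vanishes on $Q$, and its angle with $u_1$ is also less than
$\pi/2$. Thus the angle from $E_1$ to $\nabla f_1$ has a continuous branch with
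values in $(-\pi,\pi)$. Its net change along $\ell$ is at most $2\pi$.

Let $\beta$ be a continuous choice of the angle from $\nabla f_1$ to $\ell'$.
Then $\cos\beta$ has the sign of $(f_1\circ\ell)'$, which is nondecreasing by
Step 1. So $\ell$ splits into at most two pieces, with $\cos\beta\le0$ on the
first and $\cos\beta\ge0$ on the second. On each piece $\beta$ stays in an
interval of length $\pi$. Its net change is therefore at most $2\pi$, and
\eqref{wind} follows.

\vs

\x {\it Step 4. Level curves of $m$ stay a bounded distance apart.} On the
closure of $Q$ in $\Sigma$ we can write $f_1=z\,a_1$ and $f_2=w\,a_2$, where
$a_1,a_2$ are smooth and positive on $\Sigma$. Let $b$ be a regular value of $m$.
Near $o$, the equation $za_1=e^bwa_2$ defines a smooth curve of positive slope.
It has no other solutions on the two boundary half-axes of $Q$. Hence the
component of $\{m=b\}\cup\{o\}$ containing $o$ is a properly embedded half-line
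$\gamma_b\subset\Sigma$ with endpoint $o$. Since $F$ is proper, it takes every
positive value on $\gamma_b$.

Fix regular values $b_-<b_+$. For $\lambda>0$ choose points
$P_\pm\in\gamma_{b_\pm}$ with $F(P_\pm)=\lambda$. We claim that
\begin{equation}\label{close}
d(P_-,P_+)\le C,
\end{equation}
with $C$ depending on $b_\pm$ but not on $\lambda$. At $P_\pm$ the ratio
$f_1/f_2$ is fixed, so $f_1,f_2\ge\lambda/C$. By \eqref{schwarz}, both points
satisfy $|x_1|,|x_2|\le C/\lambda$. The straight segment joining them in the
$x$-plane thus has Euclidean length at most $C/\lambda$. Along this segment
$F\le\lambda$, by the Euclidean convexity of $F^2$. Since $F^2=g_{11}+g_{22}$, we
have $g\le F^2(dx_1^2+dx_2^2)$ on $Q$. This proves \eqref{close}.

\vs

\x {\it Step 5. Conclusion.} Fix $0<\delta<1/2$. Let $A$ be the union of the
square $[\delta,1-\delta]^2$ and the diagonal segment $\{0<z=w\le\delta\}$. This
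set is connected, and $m$ is bounded on it. Choose regular values
\[ b_-<\inf\nolimits_A m,\qquad b_+>\sup\nolimits_A m . \]
Then $A$ misses $\gamma_{b_\pm}$, and near $o$ it lies between these two curves.

As $\lambda\to\infty$, the points $P_\pm$ leave every compact set. By
\eqref{close} and completeness, so does the geodesic segment joining them. This
segment lies in $Q$, and for large $\lambda$ it misses $A$. Choose a subsegment
$\ell$ which has one endpoint on each of $\gamma_{b_\pm}$ and whose interior
misses both curves. Together with initial arcs of $\gamma_{b_\pm}$, it bounds a
Jordan domain $\Omega\subset Q$. Near $o$ the set $A$ lies in $\Omega$. Since $A$
is connected and misses $\partial\Omega$, we have $A\subset\Omega$.

Remove from $\Omega$ a small Euclidean disc about $o$ and apply Stokes' theorem.
The arcs of $\gamma_{b_\pm}$ contribute nothing, by \eqref{eta}. On the small
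circular arc, $m=\log(z/w)+\log(a_1/a_2)$ has uniformly bounded variation. Also
$\sigma\to0$ at $o$, because the axes are orthogonal there. So the contribution
of this arc tends to zero with its radius. Using $K\le0$ and \eqref{wind}, we get
\[ \int_{[\delta,1-\delta]^2}|K|\,dA\ \le\ \int_\Omega|K|\,dA
\ =\ \Big|\int_\ell\eta\,\Big|\ \le\ 4\pi . \]
Now let $\delta\to0$. \qed

\vs

\x {\bf Proof of Theorem 1}: \ First let $M=D^2$. If $K\le-1$, Proposition 2
shows that $Q$ has area at most $4\pi$. But $Q$ is a right-angled sector in a
complete simply connected surface with $K\le0$, so its area is infinite. This is
a contradiction.

We reduce the other cases to this one. A component of the fixed set of a subgroup
of $T$ is a closed, totally geodesic complex submanifold. It therefore inherits a
complete K\"ahler metric with $K\le-1$.

In case (a), choose one coordinate from each factor, and take the subgroup which
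rotates all the other coordinates. The component of its fixed set through the
origin is a product of two rotation-invariant planar domains containing $0$. Each
is a disc or $\C$, and Theorem 5 excludes $\C$. So we have a bidisc with a
torus-invariant metric.

In case (b), use the Harish-Chandra realization $M\subset\mathfrak p^+$, in which
$T$ acts linearly (see \cite{W}). The weights are the noncompact positive roots,
each with multiplicity one. Since the rank is at least two, there are strongly
orthogonal weights $\alpha_1,\alpha_2$, each long in its simple factor, whose
weight spaces span a plane meeting $M$ in a bidisc. The torus $T$ acts on this
bidisc by all rotations of the two factors.

Let $T'=\ker\alpha_1\cap\ker\alpha_2$. A weight which is trivial on $T'$ has the
form $n_1\alpha_1+n_2\alpha_2$ with $n_1,n_2\in\mathbb Z$. Since $T$ contains the
scalar rotations, $n_1+n_2=1$. If $\alpha_1,\alpha_2$ lie in the same simple
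factor, comparing lengths gives $n_1^2+n_2^2\le1$. If they lie in different
factors, then $n_1n_2=0$. In both cases the weight is $\alpha_1$ or $\alpha_2$.
So the fixed set of $T'$ is exactly the bidisc. \qed

\vs

\x {\bf Proof of Theorem 3}: \ (i) Suppose that $g$ satisfies \eqref{growth}. Fix
a holomorphically embedded disc in $Y$, with center $y_0$. Its tangent vector at
$y_0$ defines a nowhere vanishing holomorphic section $V$ of $TM$ along the slice
$S=X\times\{y_0\}$. Put $u=\log|V|^2$. Theorem 5, applied to the copy of the disc
over each $x\in X$, shows that $u$ is bounded above. Also
\begin{equation}\label{psh}
\ddb u\ge c\,\omega\quad\text{on } S .
\end{equation}
We apply the Omori--Yau maximum principle on $S$, using the distance function $r$
of $M$.

The function $\psi(t)=\int_0^t ds/k(s)$ is concave and tends to infinity. Hence,
for each $\varepsilon>0$, the function $u-\varepsilon\psi(r)$ attains its maximum
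on $S$ at some point $p$. By \eqref{psh}, $u$ has no maximum, so $p$ leaves every
compact set as $\varepsilon\to0$. We may thus assume that $r_0=r(p)\ge1$. Put
$k_0=k(r_0)$. By concavity of $\psi$, the function $u-\varepsilon r/k_0$ also has
a maximum at $p$.

Let $\gamma$ be a minimal geodesic from the base point to $p$. Let $\chi$ be zero
on $[0,r_0-1/k_0]$ and then increase linearly to $\chi(r_0)=1$. For small
$\xi\in T_pM$, extend $\xi$ parallel along $\gamma$, and let
$\hat r(\exp_p\xi)$ be the length of the curve
$t\mapsto\exp_{\gamma(t)}(\chi(t)\xi)$. Then $\hat r$ is smooth near $p$,
$\hat r\ge r$, and $\hat r(p)=r_0$. For a unit vector $\xi$, the second variation
formula gives
\[ \nabla^2\hat r(\xi,\xi)+\nabla^2\hat r(J\xi,J\xi)
\le\int_0^{r_0}\big(2\chi'^{\,2}-\chi^2B(\gamma',\xi)\big)\,dt\le Ck_0 , \]
since $B\ge-Ck_0^2$ along $\gamma$. So $\ddb\hat r\le Ck_0\,\omega$ at $p$. The
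function $u-\varepsilon\hat r/k_0$ has a local maximum on $S$ at $p$. Therefore
$\ddb u\le C\varepsilon\,\omega$ on $T_pS$, which contradicts \eqref{psh} for
small $\varepsilon$.

\vs

\x (ii) We first construct a complete metric on $D$ with a bounded potential, and
then exponentiate the potential of the product metric. Put $k_1(s)=k(as/2)$,
where $a>0$ depends only on $n$ and is chosen at the end.

There is a bounded, integrable, smooth function $W>0$ on $[0,\infty)$ with
\[ W=1\ \text{ on }[0,1],\qquad |W'|+|W''|\le CW,\qquad W\ge c/k_1 . \]
To obtain it, take
\[ s\longmapsto\int_0^\infty\frac{dt}{k_1(t)\cosh(s-t)} \]
and modify this function on $[0,2]$. For small $\delta>0$ put
\[ \mu(s)=\delta\tanh\!\Big(\frac{s}{2\delta}\Big)W(s), \]
and define $y(s)$ by $y'/y=(1-\mu')/\mu$ and $y(s)\sim s$ as $s\to0$. Near $0$
the function $\mu$ is odd with $\mu'(0)=1/2$, so $y$ is smooth and odd there.
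Hence $h=ds^2+y(s)^2d\theta^2$ is a smooth complete metric on the plane. Its
curvature satisfies
\[ -K_h=\frac{y''}{y}=\frac{(1-\mu')(1-2\mu')-\mu\mu''}{\mu^2}. \]
On $[0,1]$ we have $\mu'\le1/2$ and $\mu''\le0$. On $[1,\infty)$ both $\mu'$ and
$\mu\mu''$ are uniformly small when $\delta$ is small. Thus
\begin{equation}\label{Kh}
0\le-K_h\le Ck_1(s)^2 .
\end{equation}
Since $y$ grows at least exponentially, $\int_1^\infty ds/y<\infty$. So this
surface is conformally the disc $D$, with its usual rotations.

Put $u=\int_0^s\mu$. Its Hessian has eigenvalues $\mu'$ and $1-\mu'$. Therefore
$\Delta_hu=1$, and $\ddb u$ is the K\"ahler form of $h/2$. Decreasing $\delta$,
we may assume that $0\le u\le1/n$ and $|\nabla u|\le1/n$.

On $D^n$ let $U=\sum_ju(z_j)$. Let $g_0$ be the product metric with K\"ahler form
$\ddb U$, and let $g$ be the metric with K\"ahler form
\[ \ddb e^U=e^U(\ddb U+i\partial U\wedge\overline\partial U). \]
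The function $U$, its gradient and its Hessian with respect to $g_0$ are bounded
in terms of $n$ alone. In particular $g_0\le g\le C(n)g_0$, so $g$ is complete.

To estimate the curvature at a point, choose holomorphic normal coordinates
$\zeta$ for $g_0$ in which
\[ U=U(0)+2\operatorname{Re}q(\zeta)+|\zeta|^2+U_{22}+O(|\zeta|^5). \]
Here $q$ is a holomorphic polynomial with $q(0)=0$, and the term $U_{22}$ of
bidegree $(2,2)$ represents the curvature $R^0$ of $g_0$. The first two
derivatives of $q$ at $0$ are bounded in terms of $n$. Put
\[ \Phi(\zeta)=e^{q(\zeta)}\big(1,\ \zeta,\ \zeta\otimes\zeta/\sqrt2\,\big). \]
Then $e^U=e^{U(0)}(|\Phi|^2+U_{22})+O(|\zeta|^5)$. The term $U_{22}$ affects only
the fourth derivatives of the potential at $0$. The Gauss equation for $\Phi$
therefore gives, for $v,v'\in\C^n$,
\[ R(v,\bar v,v',\bar v')
=e^{U(0)}\big(R^0(v,\bar v,v',\bar v')-|\mathrm{II}(v,v')|^2\big), \]
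where $\mathrm{II}(v,v')$ is the component of $\partial_v\partial_{v'}\Phi(0)$
orthogonal to the image of $d\Phi(0)$.

That image has zero component in the last summand of the target. The component of
$\partial_v\partial_{v'}\Phi(0)$ in this summand is
$(v\otimes v'+v'\otimes v)/\sqrt2$. Consequently
\[ |v|^2|v'|^2\le|\mathrm{II}(v,v')|^2\le C(n)|v|^2|v'|^2 . \]
Write $s_j=s(z_j)$. By \eqref{Kh}, the bisectional curvature of $g$ satisfies
\[ -C\,k_1\big(\max\nolimits_j s_j\big)^2\le B\le-a^2 \]
for some $a>0$ depending only on $n$. This is our choice of $a$.

The metric $a^2g$ has $B\le-1$. Its distance from the origin satisfies
$r\ge as_j/2$ for each $j$, so $k_1(s_j)\le k(r)$. Thus $a^2g$ satisfies
\eqref{growth}. \qed

\vs

\x {\bf Proof of Theorem 4}: \ We follow the comparison of slices in \cite{S},
but measure slices by a supremum so that the Schwarz lemma can be used locally.
The hypotheses pass to the universal cover, which is again a product. So we may
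assume that $M=X\times Y$ is simply connected. Then $M$ is contractible, and both
factors are noncompact. Let $o=(x_0,y_0)$ be the base point.

For $v\in T_xX$ define
\[ G_X(v)=\sup_{y\in Y}\,|(v,0)|_{g(x,y)}, \]
and define $G_Y$ in the same way. Every slice has $B\le-1$. Applying Theorem 6 to
the projections of $M$ onto the slices gives
\begin{equation}\label{sup}
G_X(v)+G_Y(v')\le C\,k(r(p)+1)\,|(v,v')|_g
\qquad\text{for }(v,v')\in T_pM .
\end{equation}
In particular $G_X$ and $G_Y$ are locally bounded, and they are lower
semicontinuous. Let $d_X,d_Y$ be the distances obtained by integrating them along
piecewise smooth curves. These distances are continuous. They are unbounded,
because the slices are complete and noncompact. Put
\[ \tau(x,y)=\max\{d_X(x_0,x),\ d_Y(y_0,y)\}. \]
The $g$-length of a curve in a slice is at most its $G_X$- or $G_Y$-length, so
$r\le2\tau$. Integrating \eqref{sup} along a minimal geodesic from $o$ gives
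\begin{equation}\label{tau}
\tau\le C\int_0^{r+1}k(s)\,ds=o(e^r)\qquad\text{as } r\to\infty .
\end{equation}

Let $t$ be large. On two opposite geodesic rays from $o$, choose points $p_+$ and
$p_-$ with $\tau(p_\pm)=t$. Choose $x^*\in X$ and $y^*\in Y$ with
$d_X(x_0,x^*)=d_Y(y_0,y^*)=t$.

Any point $(x,y)$ with $\tau=t$ can be joined to $(x^*,y^*)$ inside
$\{\tau\ge t\}$ by a curve of $g$-length at most $4t+2$. Indeed, if
$d_X(x_0,x)=t$, first move $y$ to $y^*$ with $x$ fixed, and then move $x$ to
$x^*$. Otherwise make the two moves in the other order. Hence $p_+$ and $p_-$ are
joined inside $\{\tau\ge t\}$ by a curve of length at most $8t+4$.

Let $r_t$ be the minimum of $r$ on this curve. By \eqref{tau}, $r_t\to\infty$ and
$te^{-r_t}\to0$ as $t\to\infty$. Since $K\le-1$, the radial projection of $M$ to
the unit sphere of $T_oM$ has differential of norm at most $1/\sinh r$. The
points $p_\pm$ project to antipodal points, so
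\[ \pi\le\frac{8t+4}{\sinh r_t}. \]
The right side tends to zero, a contradiction. \qed

\vs

\x {\bf \S 3. Remarks} \vs

(i) Theorems 3(i) and 4 also hold for total spaces of locally trivial holomorphic
fibre bundles whose base and fibre have positive dimension. The proof of
\cite[Proposition 2]{SZ} shows that the universal cover of such a space is a
product, and that step uses only the upper curvature bound.

\vspace{2mm}

(ii) Proposition 2 excludes more than a uniform negative bound. The part of $Q$
within distance $r$ of the origin has area at least $\pi r^2/4$. So a complete
torus-invariant K\"ahler metric on $D^2$ with holomorphic sectional curvature
$\le-1$ cannot even satisfy $K\le-c(1+r)^{-2}$.

\vspace{2mm}

(iii) The symmetry supplies the totally geodesic surface $\Sigma$, the identity
\eqref{hess}, and the convex functions $f_j$. We do not know a substitute for
these in general, nor a way to symmetrize a metric while keeping $K\le0$. The
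remaining case of Seshadri's question thus concerns metrics without this symmetry
whose Ricci curvature is at most $-ce^{2r}$, in some direction, along a sequence
of points tending to infinity.

\end{document}
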